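# Coordination with Individually Shared Randomness: A Short Proof via One-Time Pads

Claude

*Autonomous unpublished manuscript*

**Abstract.** A coordinator shares an independent random string with each of two processors and broadcasts one message, after which the processors must output correlated sequences. Kurri, Prabhakaran and Sarwate determined the least message rate when the shared strings may have arbitrarily large rates. We give a short, self-contained proof of their theorem. Adding two one-time pads to the auxiliary random variable reduces achievability to Wyner's soft covering lemma, applied twice to one codebook.

## I. Introduction

Two processors must produce sequences $X^n$ and $Y^n$ whose joint distribution is close to that of $n$ independent samples from a given p.m.f. $q(x,y)$. Each processor shares a random string with a coordinator, and the two strings are independent. The coordinator sees both strings and broadcasts a single message. The question is how short this message can be.

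This is a strong coordination problem in the sense of Cuff, Permuter and Cover [1]. Without the shared strings, the optimal rate is Wyner's common information [2]. The related problem of simulating a channel with common randomness was studied by Bennett et al. [3] and Cuff [4]. Kurri, Prabhakaran and Sarwate [5] introduced the present model and found the optimal rate under unlimited shared randomness. Their journal paper [6] extends the result to more processors and relates it to relaxed Wyner's common information (see [7]). Managoli and Prabhakaran [8] give bounds for a broadcast channel synthesis problem that generalizes the model.

In [5], achievability is deduced from a three-rate inner bound, proved with the random binning framework of [9]. The proof uses seven bin indices, two Slepian–Wolf decoders, and extra shared randomness that is later removed. It then eliminates auxiliary rates from twelve inequalities. Part of the message is an XOR of the shared strings, and [6] uses the same scheme.

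Our proof uses one i.i.d. codebook, and the message is an index into it. It needs no binning, superposition, rate splitting or rate elimination. The new step is a single-letter construction (Lemma 1) that turns $I(X;Y|U)$ into the mutual information between an auxiliary variable and the shared randomness. Its ingredients are classical: the one-time pad [10], and Gallager's many-to-one map from uniform bits to nonuniform letters [11]. Given this lemma, the code is obtained by Cuff's likelihood encoder method [4]. The converse is that of [5], with its cardinality and limiting arguments merged into one step.

## II. Problem Definition

*Notation.* Alphabets are finite and logarithms are to base 2. We write $p^n$ for the $n$-fold product of a p.m.f. or channel $p$, and $\|p-p'\|=\frac12\sum_z|p(z)-p'(z)|$. The set $[1:2^a]$ is identified with the strings of $\lceil a\rceil$ bits, and $\oplus$ is bitwise XOR.

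For $i=1,2$, processor $P_i$ shares $W_i$ with the coordinator. The variables $W_1,W_2$ are independent, and $W_i$ is uniform on $[1:2^{nR_i}]$.

**Definition 1.** An $(n,2^{nR},2^{nR_1},2^{nR_2})$ *simulation code* has an encoder $p(m|w_1,w_2)$ with $m\in[1:2^{nR}]$, and output maps $p(x^n|m,w_1)$ and $p(y^n|m,w_2)$. The three maps randomize independently. We write $p_{X^nY^n}$ for the resulting output distribution.

**Definition 2.** A triple $(R,R_1,R_2)$ is *achievable* if some sequence of codes with these rates has $\|p_{X^nY^n}-q^n\|\to0$. Let $\mathcal R$ be the closure of the set of achievable triples. The *optimal rate under unlimited shared randomness* is
$$R_{\rm opt}=\inf\{R:\ (R,R_1,R_2)\in\mathcal R\text{ for some finite }R_1,R_2\}.$$

## III. Results

We prove the main theorem of [5].

**Theorem 1 (Unlimited shared randomness; [5, Theorem 2]).**
$$R_{\rm opt}=\min\max\{I(X;Y|U),\ I(X,Y;U)\}\tag{1}$$
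and
$$R_{\rm opt}=\min\max\Big\{I(X;Y|U),\ \tfrac12\big(I(X,Y;U)+I(X;Y|U)\big)\Big\}.\tag{2}$$
*In both formulas $(X,Y)\sim q$, and the minimum is over $p(u|x,y)$ with $|\mathcal U|\le|\mathcal X||\mathcal Y|+2$.*

The proof rests on the following construction.

**Lemma 1 (Padding).** *For every $(U,X,Y)$ and $\epsilon>0$, there are an integer $k$ and random variables $V,S_1,S_2$, jointly distributed with $(X,Y)$, such that:*

- *(a) $S_1$ and $S_2$ are independent and uniform on $\{0,1\}^k$;*
- *(b) $X=f(V,S_1)$ and $Y=g(V,S_2)$ for some functions $f,g$;*
- *(c) $I(V;X,Y)=I(U;X,Y)$ and $I(V;S_1,S_2)\le I(X;Y|U)+\epsilon$.*

The inner bound [5, Theorem 1] is no longer needed for Theorem 1. Since it is of separate interest, the Appendix gives a direct proof of it as well.

## IV. Discussion

Suppose that we run the system backwards. We first choose the message uniformly, look up a codeword $v^n$, and generate both the shared strings and the outputs from $v^n$. By Lemma 1(b), each processor can compute its output from the codeword and its own string.

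Two marginals must then be correct. The outputs must look i.i.d. according to $q$, which soft covering guarantees when $R>I(V;X,Y)$. The shared strings must look uniform and independent, which it guarantees when $R>I(V;S_1,S_2)$. The same index does both jobs, which explains the maximum in (1). Bayes' rule then converts the backward description into an encoder.

The factor $\frac12$ in (2) needs no separate coding idea. It comes from erasing $U$ with a suitable probability.

**Example 1.** Let $X=Y$ be a fair bit. Let $U$ equal $X$ with probability $t$, and an erasure symbol otherwise. If $U$ is erased, put $A_1=A_2=X$. Otherwise let $A_1,A_2$ be fresh independent fair bits. With two more fresh fair bits $S_1,S_2$, set
$$V=(U,\ A_1\oplus S_1,\ A_2\oplus S_2).$$
Each pair $(V,S_i)$ determines $X$. Moreover,
$$I(V;X,Y)=t,\qquad I(V;S_1,S_2)=2-H(A_1,A_2|U)=1-t.$$
The choice $t=\frac12$ gives rate $\frac12$, which [5] attains by broadcasting $W_1\oplus W_2$.

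## V. Proofs

**Proof of Lemma 1.** For each $k$ and $u$, choose maps $f_u:\{0,1\}^k\to\mathcal X$ and $g_u:\{0,1\}^k\to\mathcal Y$ by rounding probabilities, so that as $k\to\infty$,
$$\mu_k(x|u):=2^{-k}|f_u^{-1}(x)|\to p(x|u),\qquad \nu_k(y|u):=2^{-k}|g_u^{-1}(y)|\to p(y|u).$$
For large $k$, the sets $f_U^{-1}(X)$ and $g_U^{-1}(Y)$ are nonempty with probability one. Given $(U,X,Y)$, draw $A_1$ and $A_2$ independently and uniformly from these two sets. Let $(S_1,S_2)$ be uniform and independent of everything so far, and put
$$V=(U,\ A_1\oplus S_1,\ A_2\oplus S_2).$$

Property (a) holds by construction. Property (b) holds because $(V,S_i)$ determines $(U,A_i)$, while $X=f_U(A_1)$ and $Y=g_U(A_2)$.

The padded pair $(A_1\oplus S_1,A_2\oplus S_2)$ is uniform and independent of $(U,X,Y)$. Hence $I(V;X,Y)=I(U;X,Y)$ and $H(V)=H(U)+2k$. Also $H(V|S_1,S_2)=H(U,A_1,A_2)$. Therefore
$$\begin{aligned}
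I(V;S_1,S_2)&=2k-H(A_1,A_2|U)\\
&=2k-H(A_1,A_2|U,X,Y)-H(X,Y|U)\\
&=-\mathbb E\log\mu_k(X|U)-\mathbb E\log\nu_k(Y|U)-H(X,Y|U).
\end{aligned}$$
As $k\to\infty$, this tends to $H(X|U)+H(Y|U)-H(X,Y|U)=I(X;Y|U)$. A large enough $k$ gives (c). ∎

The next lemma is classical [2], [12], [4, Lemma IV.1]. We include the standard truncation proof (cf. [13], [4]) for completeness.

**Lemma 2 (Soft covering).** *Let $(V,Z)\sim p$ and $R>I(V;Z)$. Draw $N\ge2^{nR}$ codewords $V^n(m)$ independently from $p_V^n$. Then*
$$\mathbb E\,\Big\|\frac1N\sum_m p^n_{Z|V}(\cdot\,|V^n(m))-p_Z^n\Big\|\to0.$$

**Proof.** If $L_1,\dots,L_N$ are independent copies of a variable $L\ge0$ with mean 1, then for every $\tau>0$,
$$\mathbb E\Big|\frac1N\sum_mL_m-1\Big|\le\sqrt{\tau/N}+2\,\mathbb E\big[L\mathbf 1\{L>\tau\}\big].\tag{3}$$
Indeed, $L\mathbf 1\{L\le\tau\}$ has variance at most $\tau$, and the remainder contributes at most twice its mean.

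Apply (3) to $L=p^n(z^n|V^n)/p^n(z^n)$, and average over $z^n\sim p_Z^n$. Take $\tau=2^{n\gamma}$ with $I(V;Z)<\gamma<R$. Twice the expected distance is then at most
$$2^{-n(R-\gamma)/2}+2\Pr\Big\{\frac1n\sum_{i=1}^n\log\frac{p(Z_i|V_i)}{p(Z_i)}>\gamma\Big\},$$
where the pairs $(V_i,Z_i)$ are i.i.d. according to $p$. This vanishes by the law of large numbers. ∎

**Proof of Theorem 1.** Both minima exist by compactness and continuity.

*Achievability.* Take any finite-valued $U$ and any $R>\max\{I(X;Y|U),I(X,Y;U)\}$. Lemma 1 gives $k,V,S_1,S_2,f,g$ with
$$R>I(V;S_1,S_2)\qquad\text{and}\qquad R>I(V;X,Y).$$
Set $R_1=R_2=k$, and view $W_i$ as a sequence $S_i^n$ of $n$ strings of $k$ bits.

For a codebook $\{v^n(m):m\in[1:2^{nR}]\}$, define a distribution $Q$ as follows:

1. Choose $M$ uniformly.
2. Draw $(W_1,W_2)=(S_1^n,S_2^n)$ from $p^n_{S_1S_2|V}(\cdot\,|v^n(M))$.
3. Put $X_j=f(v_j(M),S_{1j})$ and $Y_j=g(v_j(M),S_{2j})$ for $j=1,\dots,n$.

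By Lemma 1(b), the conditional law of $(X^n,Y^n)$ given $M$ is $p^n_{XY|V}(\cdot\,|v^n(M))$. Apply Lemma 2 to one random codebook, first with $Z=(S_1,S_2)$ and then with $Z=(X,Y)$. The sum of the two expected distances vanishes. By Lemma 1(a), there are therefore codebooks for which
$$\delta_n:=\|Q_{W_1W_2}-\mathrm{Unif}\|+\|Q_{X^nY^n}-q^n\|\to0.$$

In the actual code, the coordinator draws $M$ from $Q(m|w_1,w_2)$, chosen arbitrarily where it is undefined. The processors follow step 3. The code and $Q$ use the same channel from $(W_1,W_2)$ to $(X^n,Y^n)$, so
$$\|p_{X^nY^n}-Q_{X^nY^n}\|\le\|\mathrm{Unif}-Q_{W_1W_2}\|.$$
Thus $\|p_{X^nY^n}-q^n\|\le\delta_n$, and $(R,k,k)$ is achievable. We have shown that
$$R_{\rm opt}\le\max\{I(X;Y|U),I(X,Y;U)\}\quad\text{for every finite-valued }U.\tag{4}$$

*Converse.* Consider codes of message rate $R$ with $\epsilon_n:=\|p_{X^nY^n}-q^n\|\to0$. Given $M$, the chain $X^n-W_1-W_2-Y^n$ is Markov. Since $W_1$ and $W_2$ are independent,
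$$I(X^n;Y^n|M)\le I(W_1;W_2|M)\le I(W_1;W_2,M)=I(W_1;M|W_2)\le H(M).$$

Let $T$ be uniform on $\{1,\dots,n\}$ and independent of everything else, and put $U_n=(T,M,X^{T-1},Y^{T-1})$. The chain rule gives
$$H(X^n,Y^n|M)=nH(X_T,Y_T|U_n).$$
Since conditioning reduces entropy, it also gives $H(X^n|M)\ge nH(X_T|U_n)$ and $H(Y^n|M)\ge nH(Y_T|U_n)$. Using $H(M)\le nR+1$, we get
$$\begin{aligned}
I(X_T;Y_T|U_n)&\le\tfrac1nI(X^n;Y^n|M)\le R+o(1),\\
H(X_T,Y_T|U_n)&\ge\tfrac1n\big(H(X^n,Y^n)-H(M)\big)\ge H(q)-R-o(1).
\end{aligned}\tag{5}$$
The last step uses $|H(X^n,Y^n)-nH(q)|\le1+n\epsilon_n\log(|\mathcal X||\mathcal Y|)$, which is Fano's inequality for a maximal coupling. Also, the law of $(X_T,Y_T)$ is within $\epsilon_n$ of $q$.

As $r$ ranges over the p.m.f.s on $\mathcal X\times\mathcal Y$, the points $\big(r,H_r(X,Y),I_r(X;Y)\big)$ form a compact set $\mathcal K$ in an affine space of dimension $|\mathcal X||\mathcal Y|+1$. The triples
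$$\big(p_{X_TY_T},\ H(X_T,Y_T|U_n),\ I(X_T;Y_T|U_n)\big)$$
lie in the convex hull of $\mathcal K$, which is compact. So they have a limit point in that hull.

By Carathéodory's theorem, this point is a convex combination of at most $|\mathcal X||\mathcal Y|+2$ points of $\mathcal K$. Read the weights as $p(u)$ and the p.m.f.s $r$ as $p(x,y|u)$. Then $(X,Y)\sim q$, and (5) gives $I(X;Y|U)\le R$ and $I(X,Y;U)\le R$.

Hence $R$ is at least the minimum in (1). This bound passes to the closure $\mathcal R$. Together with (4), it proves (1).

*The second formula.* The minimum in (2) is clearly at most the one in (1). For the reverse inequality, fix $U$ and write $\alpha=I(X;Y|U)$ and $\beta=I(X,Y;U)$. We must show that $R_{\rm opt}\le\max\{\alpha,(\alpha+\beta)/2\}$. If $\beta\le\alpha$, this is (4).

Suppose that $\beta>\alpha$. Using an independent coin, let $U'$ equal $U$ with probability $t$, and a new erasure symbol otherwise. Then
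$$\alpha_t:=I(X;Y|U')=t\alpha+(1-t)I(X;Y),\qquad\beta_t:=I(X,Y;U')=t\beta.$$
Since $\alpha_0\ge\beta_0$ and $\alpha_1<\beta_1$, some $t$ has $\alpha_t=\beta_t$. Moreover,
$$I(X;Y)\le I(X;U)+I(X;Y|U)\le\alpha+\beta,$$
so $\alpha_t+\beta_t\le\alpha+\beta$. Applying (4) to $U'$ gives $R_{\rm opt}\le(\alpha+\beta)/2$, which proves (2). ∎

The time sharing and the bound $I(X;Y)\le\alpha+\beta$ in the last step correspond to two known properties of relaxed Wyner's common information: its convexity and its elementary lower bound [7].

## Appendix: The Rate Trade-Off

Nothing above depends on this appendix. The code below has the structure sketched in [5, Fig. 2], including the XOR. We analyze it with a likelihood encoder and a second moment bound, in the manner of [4], instead of random binning.

**Theorem 2 (Achievable region; [5, Theorem 1]).** *Let $p(u,u_1,u_2,x,y)$ have marginal $q(x,y)$ and satisfy $X-(U,U_1)-(U,U_2)-Y$. Put*
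$$\alpha=I(U_1;U_2|U),\quad\beta_0=I(X,Y;U),\quad\beta_3=I(X,Y;U,U_1,U_2),$$
*and $\beta_i=I(X,Y;U,U_i)$ for $i=1,2$. Then $\mathcal R$ contains every nonnegative triple with*
$$\begin{gathered}
R\ge\alpha,\qquad 2R\ge\alpha+\beta_0,\qquad R+R_i\ge\beta_i\ \ (i=1,2),\\
R+R_1+R_2\ge\alpha+\beta_3,\qquad 2R+R_1+R_2\ge\alpha+\beta_0+\beta_3.
\end{gathered}$$

**Proof.** Since $\mathcal R$ is closed, we may assume that the rates are positive and the inequalities strict. As $\beta_0\le\beta_i$, we can choose $s$ with
$$\max\{0,\beta_0-R\}<s<\min\{R_1,\ R_2,\ R-\alpha,\ R+R_1+R_2-\alpha-\beta_3\}.$$

*The code.* Split $W_i=(J_i,B_i)$, where $J_i$ has $\lfloor ns\rfloor$ bits. The message consists of $J_1\oplus J_2$ and an index $m$ of rate $R-s$. Both processors thus learn $j=(J_1,J_2)$.

Independently for each $(j,m)$, draw $U^n(j,m)\sim p_U^n$. Given these, draw all $U_i^n(j,m,b_i)$ independently from $p^n_{U_i|U}(\cdot\,|U^n(j,m))$. For $a=(j,m,b_1,b_2)$, let $C_a$ be the corresponding triple of codewords. Its law is $r^n$, where $r=p_U\,p_{U_1|U}\,p_{U_2|U}$.

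Put $\lambda(c)=p^n(c)/r^n(c)$. The coordinator chooses $m$ with probability proportional to $\lambda(C_a)$, and arbitrarily if all these weights vanish. The processors pass their codewords through $p^n_{X|UU_1}$ and $p^n_{Y|UU_2}$. By the Markov condition, the output $z=(x^n,y^n)$ has conditional law $p^n(z|C_a)$.

*Removing the normalization.* Let $N$ be the number of indices $a$. The $\ell_1$ distance between the law of $a$ and the weights $\lambda(C_a)/N$ is the average over $(j,b_1,b_2)$ of $|\operatorname{avg}_m\lambda(C_a)-1|$. Under $p^n$, the mean of $\frac1n\log\lambda$ is $\alpha<R-s$. So the expected distance vanishes by (3) and the law of large numbers.

Under these weights, the output $z$ receives mass $q^n(z)\operatorname{avg}_a\phi(C_a,z)$, where
$$\phi(c,z)=\frac{p^n(c,z)}{r^n(c)\,q^n(z)}.$$
It therefore suffices to show that
$$\mathbb E\,\big|\operatorname{avg}_a\phi(C_a,Z)-1\big|\to0,\tag{6}$$
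where $Z\sim q^n$ is independent of the codebook.

*The second moment.* For $c=(u^n,u_1^n,u_2^n)$, put $c^{(0)}=u^n$, $c^{(1)}=(u^n,u_1^n)$, $c^{(2)}=(u^n,u_2^n)$ and $c^{(3)}=c$. For $\ell=0,1,2,3$, define
$$\phi_\ell(c,z)=\frac{p^n(c^{(\ell)},z)}{r^n(c^{(\ell)})\,q^n(z)}.$$
This is the conditional mean of $\phi(C_a,z)$ given $C_a^{(\ell)}=c^{(\ell)}$.

Let $N_\ell$ count the values of $(j,m)$, $(j,m,b_1)$, $(j,m,b_2)$ and $a$, respectively. The rates of these four numbers are
$$R+s,\qquad R+R_1,\qquad R+R_2,\qquad R+R_1+R_2-s.$$
They strictly exceed the respective means $\beta_0,\ \beta_1,\ \beta_2,\ \alpha+\beta_3$ of $\frac1n\log\phi_\ell$ under $p^n$. Hence there are thresholds $\tau_\ell$ with $\tau_\ell/N_\ell\to0$ such that the set $\mathcal T=\{\phi_\ell\le\tau_\ell\text{ for all }\ell\}$ has $p^n(\mathcal T)\to1$.

Put $\psi=\phi\mathbf 1_{\mathcal T}$. Splitting as in (3) bounds the left side of (6) by
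$$2\big(1-p^n(\mathcal T)\big)+\Big(\mathbb E\operatorname{Var}\big[\operatorname{avg}_a\psi(C_a,Z)\,\big|\,Z\big]\Big)^{1/2}.$$

Terms with different $(j,m)$ are independent given $Z$. A pair $a,a'$ with the same $(j,m)$ has type $\ell=0,1,2$ or $3$ according as the two agree in neither of $b_1,b_2$, only in $b_1$, only in $b_2$, or in both. For a pair of type $\ell$, the triples $C_a$ and $C_{a'}$ share the part $C_a^{(\ell)}$ and are conditionally independent given it. Thus
$$\mathbb E\big[\psi(C_a,Z)\psi(C_{a'},Z)\big]\le\mathbb E\big[\psi(C_a,Z)\phi_\ell(C_a,Z)\big]\le\tau_\ell.$$
At most a fraction $1/N_\ell$ of all pairs have type $\ell$. The expected variance is therefore at most $\sum_\ell\tau_\ell/N_\ell\to0$, which proves (6). Some sequence of codebooks then has vanishing error. ∎
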